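\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Persistence of Sound]{Persistence of Sound in \\ Periodic Gas Dynamics with Shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Space periodic entropy solutions of one-dimensional gas dynamics with non-constant entropy are studied.
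For the system of weakly nonlinear gas dynamics, with any entropy wave of bounded variation that couples the two sound waves, typical weak sound never dies out:
every profile outside one quadric, taken at small amplitude, keeps a fixed fraction of its energy for all time.
The system also has families of smooth time periodic solutions which are stable under discontinuous perturbations.
For the full Euler equations with periodic data of size $\eps$, the weakly nonlinear approximation is justified with the optimal $L^1$ error $O(\eps^2)$,
and persistence and stability are proved up to times of order $\eps^{-2}$, the order of the known life span.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the large time behavior of weakly nonlinear gas dynamics on the circle $\T=\R/\Z$,
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\pt\sigma_1+\frac{\alpha}{2}\px(\sigma_1^2)+L\sigma_3=0,\\
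&\pt\sigma_3-\frac{\alpha}{2}\px(\sigma_3^2)-L\sigma_1=0,
\end{aligned}\right.
\qquad Lf(x)=\frac{\beta}{2}\int_\T f(2y-x)\rmd\sigma_2(y),
\end{equation}
and of the Euler equations behind it.
The unknown $\sigma=(\sigma_1,\sigma_3)$ is the pair of sound waves, with initial value $\sigma_0=(\sigma_{1,0},\sigma_{3,0})$.
The entropy wave $\sigma_2\in BV(\T)$ is given and has zero mean, and $\alpha,\beta>0$.
For absolutely continuous $\sigma_2$, a change of variable in $L$ gives the form of the system used in \cite{QX16}.

A.~Majda and R.~Rosales \cite{MR} obtained \eqref{sys} as the geometric optics limit of the full Euler equations with small periodic data.
Its interest comes from a comparison with the isentropic gas.
By the theorem of J.~Glimm and P.D.~Lax \cite{GL}, small periodic isentropic flows decay like $t^{-1}$, because every compression breaks and the shocks absorb the sound.
If the entropy varies, the sound is reflected resonantly and compressions can turn into rarefactions.
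The question is whether it still decays.

There is much evidence that it does not.
Majda, Rosales and M.~Schonbek \cite{MRS} and R.~Pego \cite{Pego} found time periodic solutions of \eqref{sys} for particular entropy waves.
The computations of M.~Shefter and Rosales \cite{SR} indicate that general solutions, after a transient with shocks, settle on non-trivial motions which never break; see also \cite{HS}.
For time periodic ``pure tones'' of the Euler equations themselves, see the work of B.~Temple and R.~Young \cite{TY23}.

On the side of weak solutions, P.~Qu and Z.~Xin \cite{QX16} proved that \eqref{sys}, with $\sigma_2\in W^{1,1}$, has global entropy solutions of uniformly bounded variation.
For the Euler equations with variation $\eps$ per period, long time existence is due to Temple and Young \cite{TY96} and to Qu and Xin \cite{QX15}, who reached times of order $\eps^{-2}$.
The geometric optics approximation of weak solutions was first justified by R.~DiPerna and Majda \cite{DM}.
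With resonance it was justified by S.~Schochet \cite{Sch} and C.~Cheverry \cite{Ch}, with an error $o(\eps)$ at times of order $\eps^{-1}$.
An error $O(\eps^2)$ is known for compactly supported data \cite{DM,CXZ}, where there is no resonance.
None of these results bounds the sound from below at large times.
The known non-decaying solutions are special, and to our knowledge neither their stability nor the failure of decay on an open set of data has been proved, even for \eqref{sys}.

The purpose of this paper is to prove both, for solutions with shocks.
An entropy solution of \eqref{sys} is a function in $C([0,\infty);L^1(\T))$, bounded on bounded time intervals, whose components are Kruzhkov solutions of the two Burgers equations with the nonlocal terms as sources.
It exists and is unique for bounded data (Appendix~A).
For vector functions, $\|\cdot\|_\infty$ is the maximum over the components, while $\|\cdot\|_1$ and the variation per period $\TV$ are sums.
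Distances to sets are taken in $L^2(\T)$. Put
\begin{gather*}
\kappa=\frac{\beta}{2}\TV\sigma_2,\qquad \Omega=\beta\max_{k\in\Z}|\hat\sigma_2(2k)|,\\
P(\sigma)=\frac12\int_\T(\sigma_1^2+\sigma_3^2)\rmd x,\qquad
Q(\sigma)=\beta\sum_{k\in\Z}\hat\sigma_1(k)\,\hat\sigma_3(k)\,\hat\sigma_2(-2k).
\end{gather*}
Thus $P$ is the acoustic energy, and the real quadratic form $Q$ satisfies $|Q|\le\Omega P$.
If $\Omega=0$, then $L=0$ and all solutions with zero means decay like $t^{-1}$.
A number $m>0$ is called \emph{admissible} for $\sigma_0$ if
\begin{equation}\label{adm}
\|\sigma_0\|_\infty\le m,\qquad 200\,\kappa P(\sigma_0)\le\alpha m^3 .
\end{equation}

\begin{thm}\label{thm:pers}
Let $\Omega>0$, let $\sigma_0\in L^\infty(\T)$ have zero means, and let $m$ be admissible.
Then the entropy solution of \eqref{sys} satisfies
\begin{equation}\label{Qcons}
|Q(\sigma(t))-Q(\sigma_0)|\le 4\alpha mP(\sigma_0),\qquad t\ge0 .
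\end{equation}
In particular, if
\begin{equation}\label{cone}
P_*:=\Omega^{-1}\big(|Q(\sigma_0)|-4\alpha mP(\sigma_0)\big)>0,
\end{equation}
then $P(\sigma(t))\ge P_*$ for all $t\ge0$.
\end{thm}

Condition \eqref{cone} describes the typical weak sound wave.
Indeed, for $\sigma_0=a\psi$ with $\psi\ne0$ fixed and $a\to0$, one can take $m=O(a^{2/3})$, so that
\[
\inf_{t\ge0}\frac{P(\sigma(t))}{P(\sigma_0)}\ \ge\ \frac{|Q(\psi)|}{\Omega P(\psi)}-O(a^{2/3}).
\]
The profiles with $Q(\psi)\neq0$ form an open dense set, and they may be discontinuous.
Sometimes there is no exceptional profile at all.
A tube with walls at $x=0$ and $x=\frac12$ corresponds to an even $\sigma_2$ and $\sigma_3(x)=\sigma_1(-x)$. For $\sigma_2\in C^2[0,\frac12]$ one then has
\[
Q(\sigma)=\beta\sum_{k\ne0}\hat\sigma_2(2k)|\hat\sigma_1(k)|^2,\qquad
\hat\sigma_2(2k)=\frac{2}{(4\pi k)^2}\int_0^{1/2}\sigma_2''(x)(1-\cos4\pi kx)\rmd x .
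\]
If the entropy in the tube is strictly convex or strictly concave, then $Q$ is definite, and \emph{every} sound profile persists at small amplitude.

The second result provides stable time periodic solutions. Set $m_E=(400\kappa E/\alpha)^{1/3}$.

\begin{thm}\label{thm:stab}
Let $\Omega>0$. For each sufficiently small $E>0$ there is a nonempty compact set $\cG_E\subset L^2(\T)$ of smooth pairs with zero means and energy $E$, with the following properties.
\begin{enumerate}
\item[(i)] Each $\phi\in\cG_E$ generates a time periodic solution $(\phi_1(x-\lambda t),\phi_3(x+\lambda t))$ of \eqref{sys}, with $\lambda=\Omega+O(E^{1/3})$.
\item[(ii)] For every $r>0$ there is $d>0$ such that, if $\sigma_0$ has zero means and
\begin{equation}\label{near}
\|\sigma_0\|_\infty\le m_E,\qquad \dist(\sigma_0,\cG_E)<d,
\end{equation}
then $\dist(\sigma(t),\cG_E)<r$ for all $t\ge0$.
\end{enumerate}
\end{thm}

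These waves have amplitude $O(E^{1/2})$, while $m_E$ is of order $E^{1/3}$.
The perturbation may therefore contain shocks much stronger than the wave itself.

We turn to the full Euler equations of a polytropic gas in Lagrangian coordinates,
\begin{equation}\label{euler}
v_t-u_x=0,\qquad u_t+p_x=0,\qquad \Big(\frac{pv}{\gamma-1}+\frac{u^2}{2}\Big)_t+(pu)_x=0,\qquad \gamma>1,
\end{equation}
near the state $v=1$, $u=0$, $p=1/\gamma$, whose sound speed is $1$.
Let $s=\ln v+\gamma^{-1}\ln(\gamma p)$ be the entropy and $h(p)=\int_{1/\gamma}^p(\gamma z)^{-\frac{\gamma+1}{2\gamma}}\rmd z$.
As coordinates we use $w=(w_1,w_2,w_3)$, where
\begin{equation}\label{wdef}
w_1=\tfrac12\big(e^{s/4}h+e^{-s/4}u\big),\qquad w_2=-s,\qquad w_3=\tfrac12\big(e^{s/4}h-e^{-s/4}u\big).
\end{equation}
The corresponding constants in \eqref{sys} are $\alpha=\frac{\gamma+1}2$ and $\beta=\frac12$.
An entropy solution of \eqref{euler} means a trajectory of the standard Riemann semigroup, localized to $\T$ as in Section~4.
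Limits of the Glimm scheme and of front tracking are of this kind \cite{Br95,Br}; see \cite{BG} for uniqueness among all entropy weak solutions of small variation.
We consider periodic entropy solutions on $[0,T]$ such that
\begin{equation}\label{hyp}
w(\cdot,0)=\eps(\sigma_{1,0},\sigma_2,\sigma_{3,0}),\qquad \|w(t)\|_\infty+\TV w(t)\le M\eps\quad(0\le t\le T),
\end{equation}
where the three profiles have zero means.
By the main result of \cite{QX15}, for profiles of bounded variation and small $\eps$ the Glimm scheme yields such a solution with $T=c_0\eps^{-2}$, where $M$ and $c_0$ are independent of $\eps$.
That result is used only to know how large $T$ can be. The rescaled sound waves are
\[
\sigma^\eps(x,t)=\eps^{-1}\big(w_1(x+t,t),\,w_3(x-t,t)\big).
\]

\begin{thm}\label{thm:valid}
Assume \eqref{hyp}, and let $\sigma$ be the entropy solution of \eqref{sys} with data $\sigma_0$.
For small $\eps$ and $0\le t\le T$,
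\begin{multline*}
\|w_1(t)-\eps\sigma_1(\cdot-t,\eps t)\|_1+\|w_2(t)-\eps\sigma_2\|_1+\|w_3(t)-\eps\sigma_3(\cdot+t,\eps t)\|_1\\
\le C\eps^2(1+\eps t)e^{\kappa\eps t},
\end{multline*}
where $C$ depends only on $\gamma$ and $M$. The order $\eps^2$ cannot be improved.
\end{thm}

This estimate says nothing after times of order $\eps^{-1}\ln\eps^{-1}$.
The main result for the Euler equations is that the conclusions of Theorems~\ref{thm:pers} and~\ref{thm:stab} nevertheless hold much longer.

\begin{thm}\label{thm:euler}
Assume \eqref{hyp} and $\Omega>0$, and let $m$ be admissible for $\sigma_0$. For small $\eps$,
\begin{equation}\label{Qeuler}
|Q(\sigma^\eps(t))-Q(\sigma_0)|\le4\alpha mP(\sigma_0)+C\eps(1+\eps t),\qquad 0\le t\le T,
\end{equation}
where $C$ depends only on $\gamma,M,m,\kappa$. Moreover, in each of the following statements there is $c_1>0$, independent of $\eps$, such that the conclusion holds for small $\eps$ and $0\le t\le\min\{T,c_1\eps^{-2}\}$.
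\begin{enumerate}
\item[(i)] If \eqref{cone} holds, then $\displaystyle\int_\T\big(u^2+(p-1/\gamma)^2\big)(x,t)\rmd x\ge2P_*\eps^2$.
\item[(ii)] For every $r>0$ there is $d>0$ such that \eqref{near} implies $\dist(\sigma^\eps(t),\cG_E)<r$.
\end{enumerate}
\end{thm}

At time $c_1\eps^{-2}$, decay at the Glimm--Lax rate would leave an acoustic energy $O(\eps^4)$.
By (i), it is still of order $\eps^2$, for a set of profiles which is open in $BV$ and independent of $\eps$.

The proofs rest on two observations.
Smooth solutions of \eqref{sys} conserve $P$ and the Hamiltonian
\[
H(\sigma)=Q(\sigma)+\frac{\alpha}{6}\int_\T(\sigma_1^3+\sigma_3^3)\rmd x .
\]
A shock changes both, but up to sign the ratio of the two changes is the speed of the shock.
The energy controls the amplitude for all time, so weak sound has only slow shocks.
Hence the whole supply of energy is not enough to change $H$ by much, and a solution with $|H|$ large enough compared to $P$ cannot decay.
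Combining two such functionals to prove stability is the classical method of T.B.~Benjamin \cite{Be} and T.~Cazenave and P.-L.~Lions \cite{CL}; here they are monotone instead of conserved.

The second observation is that, over one acoustic period, the Euler flow agrees up to $O(\eps^3)$ with one step of a fractional step scheme for \eqref{sys}, of the kind used in \cite{QX16}.
This is proved with A.~Bressan's error formula, which was applied to geometric optics in \cite{CXZ}.
Errors in the orbit may grow exponentially, but errors in a monotone functional only add up. This gives the time $\eps^{-2}$.

\begin{rem}
Persistence for all time is proved for \eqref{sys} only.
For the Euler equations, the behavior as $t\to\infty$ is not decided here; as noted in \cite{HS}, it involves questions of KAM type.
Also, nothing is claimed about the decay of data that violate \eqref{cone}.
\end{rem}

The rest of the paper is organized in the following way.
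Section~2 bounds the amplitude by the energy.
Section~3 introduces the Lyapunov functionals and proves Theorems~\ref{thm:pers} and~\ref{thm:stab}.
Section~4 constructs an approximate solution of the Euler equations over one period, and Section~5 uses it to prove Theorems~\ref{thm:valid} and~\ref{thm:euler}.
Appendix~A collects the basic estimates for \eqref{sys}.

\section{Amplitude Estimate}

Let $\Phi_t$ be the solution operator of \eqref{sys}, and let $B^\pm_t$ be that of $u_t\pm\frac\alpha2(u^2)_x=0$. Define
\[
Gf(x)=\beta\int_\T f(2y-x)\sigma_2(y)\rmd y .
\]
Then $L=\px G$ and $Q(\sigma)=\int\sigma_1G\sigma_3\rmd x$.
Both $G$ and $L$ are symmetric on $L^2(\T)$, and $G$ is compact.
Since $L$ is a superposition of reflections, it has norm at most $\kappa$ on every $L^q$ and for the seminorm $\TV$. Also $\int Lf\rmd x=0$.

For every $C^2$ function $\eta$ which is convex on the range of the solution, the entropy inequalities give, in integrated form,
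\begin{equation}\label{ent}
\frac{\rmd}{\rmd t}\int_\T\big(\eta(\sigma_1)+\eta(\sigma_3)\big)\rmd x\le\int_\T\big(\eta'(\sigma_3)L\sigma_1-\eta'(\sigma_1)L\sigma_3\big)\rmd x .
\end{equation}
With $\eta(z)=z^2/2$ and the symmetry of $L$, this shows that $P(\sigma(t))$ is nonincreasing.

\begin{prop}\label{prop:amp}
Let $\kappa>0$, let $\sigma_0\in L^\infty$ have zero means, and suppose $192\kappa P(\sigma_0)\le\alpha m^3$. Then
\[
\|\Phi_t\sigma_0\|_\infty\le2\max\Big\{m,\ \big(\tfrac45\big)^{[4\kappa t]}\|\sigma_0\|_\infty\Big\},\qquad t\ge0 .
\]
\end{prop}

\begin{proof}
Let $f$ have zero mean and $u=B_t^+f$. Oleinik's inequality reads $u_x\le1/(\alpha t)$.
If $u$ has a value $\mu>0$ at $x_0$, then $u(x)\ge\mu-(x_0-x)/(\alpha t)$ for $x<x_0$.
The zero mean forces $\alpha t\mu\le1$, and therefore $\|u\|_2^2\ge\alpha t\mu^3/3$.
Negative values and $B^-_t$ are treated in the same way. Since $\|u\|_2\le\|f\|_2$,
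\begin{equation}\label{L2Linf}
\|B^\pm_tf\|_\infty^3\le\frac{3}{\alpha t}\|f\|_2^2 .
\end{equation}

Put $\zeta(t)=\int_0^t\|L\sigma_3(\tau)\|_\infty\rmd\tau$. The functions
\[
(B_t^+\sigma_{1,0})\Big(x\mp\alpha\int_0^t\zeta\rmd\tau\Big)\pm\zeta(t)
\]
are entropy solutions of the Burgers equation with sources $\pm\zeta'$.
By comparison, $\|\sigma_1(t)\|_\infty\le\|B_t^+\sigma_{1,0}\|_\infty+\zeta(t)$, and similarly for $\sigma_3$.
By Lemma~\ref{lem:basic}, $\|\sigma(t)\|_\infty\le e^{\kappa t}\|\sigma_0\|_\infty$, so $\zeta(t)\le(e^{\kappa t}-1)\|\sigma_0\|_\infty$.
At $t_*=1/(4\kappa)$, \eqref{L2Linf} now gives
\[
\|\sigma(t_*)\|_\infty\le\Big(\frac{24\kappa P(\sigma_0)}{\alpha}\Big)^{1/3}+(e^{1/4}-1)\|\sigma_0\|_\infty\le\frac m2+\frac3{10}\|\sigma_0\|_\infty .
\]
The means are conserved and $P$ does not increase, so this estimate can be iterated.
It yields $\|\sigma(jt_*)\|_\infty\le\max\{m,(4/5)^j\|\sigma_0\|_\infty\}$.
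Between $jt_*$ and $(j+1)t_*$ the norm grows at most by the factor $e^{1/4}<2$.
\end{proof}

\section{Lyapunov Functionals}

For given $m>0$, define
\[
F_\pm=3\alpha mP\pm H .
\]

\begin{prop}\label{prop:lyap}
Along an entropy solution of \eqref{sys}, both $F_+$ and $F_-$ are nonincreasing on any time interval on which $\|\sigma(t)\|_\infty\le2m$.
\end{prop}

\begin{proof}
Write the system as
\[
\pt\sigma_1=-\px\Big(\frac\alpha2\sigma_1^2+G\sigma_3\Big),\qquad\pt\sigma_3=\px\Big(\frac\alpha2\sigma_3^2+G\sigma_1\Big).
\]
Then $\sigma$ is $C^1$ in time with values in $H^{-1}$, and $G\sigma_1$, $G\sigma_3$ are continuous in time with values in $H^1$. By the symmetry of $G$,
\[
Q(\sigma(t'))-Q(\sigma(t))=\langle\sigma_1(t')-\sigma_1(t),G\sigma_3(t')\rangle+\langle\sigma_3(t')-\sigma_3(t),G\sigma_1(t)\rangle .
\]
Thus $Q(\sigma(t))$ is $C^1$, in spite of the shocks. Since $\int Gf\,Lf\rmd x=0$,
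\begin{equation}\label{dQ}
\frac{\rmd}{\rmd t}Q(\sigma)=\frac\alpha2\int_\T\big(\sigma_1^2L\sigma_3-\sigma_3^2L\sigma_1\big)\rmd x .
\end{equation}
The functions $\eta_\pm(z)=\frac32\alpha mz^2\pm\frac\alpha6z^3$ are convex on $|z|\le2m$.
Insert them in \eqref{ent}.
On the right side, the terms with the factor $3\alpha m$ cancel by the symmetry of $L$, and the others equal $\mp\frac{\rmd}{\rmd t}Q$ by \eqref{dQ}.
As $F_\pm=\int(\eta_\pm(\sigma_1)+\eta_\pm(\sigma_3))\rmd x\pm Q$, the claim follows.
\end{proof}

\subsection{Persistence}

\begin{lem}\label{lem:Q}
If $\|\sigma_0\|_\infty\le m$, $\|\rho\|_\infty\le2m$ and $F_\pm(\rho)\le F_\pm(\sigma_0)+b$ for both signs, then
\[
|Q(\rho)-Q(\sigma_0)|\le4\alpha mP(\sigma_0)+b .
\]
\end{lem}

\begin{proof}
The two inequalities for $F_\pm$ say that $|H(\rho)-H(\sigma_0)|\le3\alpha m(P(\sigma_0)-P(\rho))+b$.
Add to this $|H(\rho)-Q(\rho)|\le\frac23\alpha mP(\rho)$ and $|H(\sigma_0)-Q(\sigma_0)|\le\frac13\alpha mP(\sigma_0)$.
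\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pers}]
By \eqref{adm} and Proposition~\ref{prop:amp}, $\|\sigma(t)\|_\infty\le2m$ for all $t$.
Proposition~\ref{prop:lyap} and Lemma~\ref{lem:Q} with $b=0$ give \eqref{Qcons}.
The last assertion follows from $|Q|\le\Omega P$.
\end{proof}

\subsection{Stable periodic solutions}

Fix a small $E>0$ and take $m=m_E$.
Let $\eta\in C^2(\R)$ agree with $\eta_-$ on $[-2m,2m]$, with $\eta''$ constant on each side of this interval. Then
\begin{equation}\label{conv}
\eta(0)=\eta'(0)=0,\qquad\alpha m\le\eta''\le5\alpha m .
\end{equation}
On pairs in $L^2(\T)$ with zero means, put
\[
J(\rho)=\int_\T\big(\eta(\rho_1)+\eta(\rho_3)\big)\rmd x-Q(\rho),\qquad J_E=\inf\{J(\rho):P(\rho)\le E\}.
\]
Note that $J(\rho)=F_-(\rho)$ if $\|\rho\|_\infty\le2m$. Let $\cG_E$ be the set of minimizers.

\begin{lem}\label{lem:coer}
The set $\cG_E$ is nonempty and compact.
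For every $r>0$ there is $d_1>0$ such that a pair $\rho$ with zero means, $P(\rho)\le E+d_1$ and $J(\rho)\le J_E+d_1$ satisfies $\dist(\rho,\cG_E)<r/2$.
\end{lem}

\begin{proof}
Suppose that $\limsup P(\rho^n)\le E$ and $\limsup J(\rho^n)\le J_E$.
A subsequence converges weakly to some $\phi$ with $P(\phi)\le E$, and $Q(\rho^n)\to Q(\phi)$ because $G$ is compact. By \eqref{conv},
\[
J(\rho^n)\ge J(\phi)+\frac{\alpha m}{2}\|\rho^n-\phi\|_2^2+o(1).
\]
Hence $\phi\in\cG_E$ and the convergence is strong. All the assertions follow from this.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
(i) If $\Omega=\beta|\hat\sigma_2(2k)|$, then a multiple of $(\cos(2\pi kx+\varphi),\cos2\pi kx)$, with a suitable phase $\varphi$, has $P=E$ and $Q=\Omega E$.
So $J_E\le-(\Omega-5\alpha m)E$, and every $\phi\in\cG_E$ has $Q(\phi)\ge(\Omega-5\alpha m)E$.
There is a multiplier $\nu\ge0$, which vanishes unless $P(\phi)=E$, such that
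\begin{equation}\label{EL}
\eta'(\phi_1)+\nu\phi_1-G\phi_3=\text{const},\qquad\eta'(\phi_3)+\nu\phi_3-G\phi_1=\text{const}.
\end{equation}
Multiplying by $\phi_1$ and $\phi_3$ and integrating gives
\[
2\nu P(\phi)=2Q(\phi)-\int_\T\big(\eta'(\phi_1)\phi_1+\eta'(\phi_3)\phi_3\big)\rmd x .
\]
The last integral lies in $[0,10\alpha mE]$.
For small $E$ it follows that $\nu>0$, $P(\phi)=E$ and $\Omega-10\alpha m\le\nu\le\Omega$.

The function $\eta'(z)+\nu z$ has derivative at least $\nu$. By \eqref{EL} and the zero mean,
\[
\|\phi_1\|_\infty\le\nu^{-1}\|L\phi_3\|_1\le\nu^{-1}\kappa\sqrt{2E}<m
\]
for small $E$, and the same holds for $\phi_3$.
So $\eta$ may be replaced by $\eta_-$ in \eqref{EL}. With $\lambda=\nu+3\alpha m$,
\[
\lambda\phi_1-\frac\alpha2\phi_1^2-G\phi_3=\text{const},\qquad\lambda\phi_3-\frac\alpha2\phi_3^2-G\phi_1=\text{const}.
\]
The map $z\mapsto\lambda z-\alpha z^2/2$ is a diffeomorphism on $[-m,m]$, and $G$ gains one derivative.
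Hence $\phi$ is smooth.
Finally $G[f(\cdot+y)]=(Gf)(\cdot-y)$, so the last two equations say that $(\phi_1(x-\lambda t),\phi_3(x+\lambda t))$ solves \eqref{sys}.

(ii) Take $d_1$ from Lemma~\ref{lem:coer}. By continuity of $P$ and $J$ on $L^2$, there is $d>0$ such that \eqref{near} implies
\begin{equation}\label{dchoice}
P(\sigma_0)\le\min\{2E,E+d_1/2\},\qquad F_-(\sigma_0)=J(\sigma_0)\le J_E+d_1/2 .
\end{equation}
Then $m_E$ is admissible, so $\|\sigma(t)\|_\infty\le2m_E$ for all $t$.
Therefore $P$ and $J=F_-$ are nonincreasing along the solution, and Lemma~\ref{lem:coer} applies to $\sigma(t)$.
\end{proof}

\section{An Approximate Solution over One Period}

From now on $\alpha=\frac{\gamma+1}2$ and $\beta=\frac12$.
Let $S_t$ be the standard Riemann semigroup of \eqref{euler} \cite[Chapter 8]{Br}, written in the coordinates $w$.
It has finite propagation speed.
By cutting off the data outside a few periods, it acts for $0\le t\le1$ on periodic states with $\|w\|_\infty+\TV w$ small, and it is Lipschitz in $L^1(\T)$.
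For $z,f\in BV(\T)$ put
\[
\cL[z]f(x)=\frac14\int_\T f(2y-x)\rmd z(y),
\]
so that $L=\cL[\sigma_2]$. An integration by parts gives the second of the bounds
\begin{equation}\label{Lbound}
\|\cL[z]f\|_1\le\tfrac14\|f\|_1\TV z,\qquad\|\cL[z]f\|_1\le\tfrac12\|z\|_1\TV f .
\end{equation}

\begin{prop}\label{prop:lap}
Let $K>0$, let $\delta$ be small, and suppose that
\[
\|w^0\|_\infty+\TV w^0\le\delta,\qquad\Big|\int_\T w_i^0\rmd x\Big|\le K\delta^2\quad(i=1,2,3).
\]
Then $w(t)=S_tw^0$ satisfies, with $C$ depending only on $\gamma$ and $K$,
\begin{gather}
\|w_1(\cdot+t,t)-w_1^0\|_1+\|w_3(\cdot-t,t)-w_3^0\|_1\le C\delta^2,\qquad0\le t\le1,\label{lap1}\\
\big\|w_1(1)-B_1^+w_1^0+\cL[w_2^0]w_3^0\big\|_1+\big\|w_3(1)-B_1^-w_3^0-\cL[w_2^0]w_1^0\big\|_1\le C\delta^3 .\label{lap2}
\end{gather}
\end{prop}

Replacing $w^0$ by cell averages preserves the hypotheses.
By \eqref{Lbound} and $L^1$ continuity, it therefore suffices to treat piecewise constant $w^0$.
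The proof has three steps: the error made by a single front is bounded, an approximate solution is built, and the errors are summed.

\subsection{The error of a single front}

Consider a jump from $w^-$ to $w^+$ moving with speed $\lambda$, and write $[w]=w^+-w^-$.
Let $\cE$ be the $L^1$ distance, at time $1$, between this moving jump and the Lax solution of the same Riemann problem.
We use Bressan's error formula \cite[Theorem 2.9]{Br} in the following form.
If $W$ is periodic and piecewise constant, with finitely many polygonal fronts per period and with $\|W(t)\|_\infty+\TV W(t)$ small, then
\begin{equation}\label{errform}
\|S_tW(0)-W(t)\|_1\le C\int_0^t\sum_{\text{fronts in }\T}\cE\rmd\tau,\qquad0\le t\le1 .
\end{equation}

The characteristic speeds of \eqref{euler} are $0$ and $\pm c$, where
\begin{equation}\label{speed}
c=e^{-s/2}(\gamma p)^{\frac{\gamma+1}{2\gamma}}=1+\alpha(w_1+w_3)+\tfrac12w_2+O(|w|^2).
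\end{equation}
Along a forward rarefaction curve, $s$ is constant and $\rmd u=\rmd p/c=e^{s/2}\rmd h$. So only $w_1$ varies on it.
The shock curve has second order contact with this curve, and the shock speed is $\bar c=\frac12(c(w^-)+c(w^+))$ up to the square of the strength.
Hence, if only $w_1$ jumps,
\begin{equation}\label{E1}
\cE\le C|[w_1]|\Big(|\lambda-\bar c|+[w_1]_++[w_1]^2\Big).
\end{equation}
Backward fronts are covered by the symmetry $(x,w_1,w_3)\mapsto(-x,w_3,w_1)$.

Along a contact curve, $u$ and $p$ are constant, and \eqref{wdef} gives $\rmd w_1=-\frac14w_3\rmd w_2$ and $\rmd w_3=-\frac14w_1\rmd w_2$.
The Lax solution depends on its data in a Lipschitz way. So for $\lambda=0$,
\begin{equation}\label{E2}
\cE\le C\Big(\big|[w_1]+\tfrac14w_3^-[w_2]\big|+\big|[w_3]+\tfrac14w_1^-[w_2]\big|+|w^-|\,[w_2]^2\Big).
\end{equation}

\subsection{Construction}

Let $A_1(\xi,t)$ and $A_3(\xi,t)$ be the polygonal approximations \cite{Da,HR} of $B_t^+w_1^0$ and $B_t^-w_3^0$.
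Here the flux is interpolated on a grid of mesh at most $\delta^2$ which contains the initial values.
These functions are piecewise constant, and they differ from the Burgers solutions by at most $C\delta^3$ in $L^1$ for $t\le1$.
Their rarefaction fronts have size at most $\delta^2$, and the fronts of $A_1$ move with speed $\frac\alpha2(A_1^-+A_1^+)$.
On any interval, the range and the variation of $A_i(t)$ are bounded by those of $w_i^0$ on the same interval enlarged by $\alpha\delta$ on each side.

The other two families displace the sound waves. To account for this, set
\begin{align*}
\theta_1(\xi,t)&=\xi+(1+\vartheta)t+\int_0^t\Big(\alpha w_3^0(\xi+2\tau)+\tfrac12w_2^0(\xi+\tau)\Big)\rmd\tau,\\
\theta_3(\xi,t)&=\xi-(1+\vartheta)t-\int_0^t\Big(\alpha w_1^0(\xi-2\tau)+\tfrac12w_2^0(\xi-\tau)\Big)\rmd\tau,
\end{align*}
where $|\vartheta|\le\delta^2$ is chosen below.
These maps are continuous and piecewise linear, and $\theta_i-\xi$ is periodic in $\xi$. Moreover
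\[
\partial_\xi\theta_1=1+\tfrac\alpha2\big(w_3^0(\xi+2t)-w_3^0(\xi)\big)+\tfrac12\big(w_2^0(\xi+t)-w_2^0(\xi)\big)=1+O(\delta),
\]
and likewise for $\theta_3$. We can thus define $\tilde A_i$ by $\tilde A_i(\theta_i(\xi,t),t)=A_i(\xi,t)$.

The waves reflected at the entropy jumps are
\begin{align*}
g_1(x,t)&=-\frac14\sum_{x-t<y<x}w_3^0(2y-x+t)\,[w_2^0](y),\\
g_3(x,t)&=\frac14\sum_{x<y<x+t}w_1^0(2y-x-t)\,[w_2^0](y),
\end{align*}
where $y\in\R$ runs over the jump points of $w_2^0$. Clearly $|g_i|\le\delta^2$.
The function $g_1$ jumps on the vertical lines $x=y$ and on lines of speed $1$.
Each $y$ contributes jumps of the second kind of total size at most $C\delta|[w_2^0](y)|$, so their total size per period is at most $C\delta^2$.
The same holds for $g_3$, with speed $-1$.

The approximate solution is
\[
W=\big(\tilde A_1+g_1,\ w_2^0,\ \tilde A_3+g_3\big),\qquad W(0)=w^0 .
\]
It has finitely many polygonal fronts per period, and $\|W(t)\|_\infty+\TV W(t)\le C\delta$.
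The fronts of $\tilde A_1$ and $\tilde A_3$ have finitely many speeds, and we choose $\vartheta$ so that none of these is $\pm1$.
Then, except at finitely many times, every front of $W$ is of exactly one of three types:
a front of $\tilde A_1$ or $\tilde A_3$, a front of $g_1$ or $g_3$ of speed $\pm1$, or a vertical front.

\subsection{Summation of the errors}

For a large constant $R$, let $\omega(z)$ be the variation of $w^0$ on $[z-R\delta,z+R\delta]$, and let $\omega^*(z)$ be the same with $2R$. Then
\begin{equation}\label{omega}
\int_\T\omega\rmd z\le\int_\T\omega^*\rmd z\le C\delta^2 .
\end{equation}
We have $\theta_3(\xi,t)=\xi-t+O(\delta)$. By the local maximum principle for $A_3$,
\begin{equation}\label{freeze}
|\tilde A_3(x,t)-w_3^0(z)|\le\omega(z)\qquad\text{if }z=x+t+O(\delta),
\end{equation}
once $R$ is large compared to the implied constants. The analogous bound holds for $\tilde A_1$.

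\emph{Fronts of $g_1$ and $g_3$ of speed $\pm1$.}
By \eqref{speed} and \eqref{E1}, $\cE\le C\delta|[g_i]|$. The sum over these fronts is at most $C\delta^3$.

\emph{Vertical fronts.} At $x=y$, the definition of $g_1$ and $g_3$ gives
\[
[W_1]=-\tfrac14w_3^0(y+t)[w_2^0],\qquad[W_3]=-\tfrac14w_1^0(y-t)[w_2^0].
\]
By \eqref{E2} and \eqref{freeze},
\[
\cE\le C|[w_2^0](y)|\big(\omega(y+t)+\omega(y-t)+\delta^2\big).
\]
Integrating over $0\le t\le1$ with \eqref{omega}, and summing over $y\in\T$, gives $C\delta^3$.

\emph{Fronts of $\tilde A_1$ and $\tilde A_3$.} By symmetry it suffices to consider $\tilde A_1$.
A front $\xi(t)$ of $A_1$ becomes the front $x=\theta_1(\xi(t),t)=\xi(t)+t+O(\delta)$.
Since $\dot\xi=\frac\alpha2(A_1^-+A_1^+)=O(\delta)$, its speed is, for almost every $t$,
\[
\lambda=1+\tfrac\alpha2(A_1^-+A_1^+)+\alpha w_3^0(\xi+2t)+\tfrac12w_2^0(\xi+t)+O(\delta^2).
\]
On the other hand, \eqref{speed} gives
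\[
\bar c=1+\tfrac\alpha2(A_1^-+A_1^+)+\alpha\tilde A_3(x,t)+\tfrac12w_2^0(x)+O(\delta^2).
\]
Rarefaction fronts have size at most $\delta^2$. So \eqref{E1} and \eqref{freeze} yield
\[
\cE\le C|[A_1]|\big(\omega(\xi+2t)+\omega(\xi+t)+\delta^2\big).
\]
Divide $\T$ into intervals $I$ of length between $\delta/2$ and $\delta$.
Choose $\xi_I\in I$, and let $I^*$ be $I$ enlarged by $\alpha\delta$ on each side.
At every time $t\le1$, the fronts of $A_1$ in $I$ have total size at most $\TV(w_1^0;I^*)$.
Also $\omega(\xi+kt)\le\omega^*(\xi_I+kt)$ for $\xi\in I$. Therefore, for $k=1,2$,
\[
\int_0^1\sum|[A_1]|\,\omega(\xi+kt)\rmd t\le\sum_I\TV(w_1^0;I^*)\int_0^1\omega^*(\xi_I+kt)\rmd t\le C\delta^3 .
\]
Here we used \eqref{omega} and the bounded overlap of the intervals $I^*$.

\begin{proof}[Proof of Proposition \ref{prop:lap}]
By these three estimates and \eqref{errform}, $\|w(t)-W(t)\|_1\le C\delta^3$ for $0\le t\le1$.
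Relative to $w_1^0(x-t)$, the profile $\tilde A_1$ is displaced by $O(\delta)$ and has variation at most $\delta$, while $|g_1|\le\delta^2$.
This and the same remark for the third component prove \eqref{lap1}.

At $t=1$, the integrals in $\theta_1$ and $\theta_3$ run over whole periods.
So $\theta_i(\xi,1)-\xi$ is a constant, equal to $\pm1+O(\delta^2)$ by the hypothesis on the means.
Hence $\|\tilde A_i(1)-A_i(1)\|_1\le C\delta^3$.
Finally, by periodicity, $g_1(\cdot,1)=-\cL[w_2^0]w_3^0$ and $g_3(\cdot,1)=\cL[w_2^0]w_1^0$. This proves \eqref{lap2}.
\end{proof}

\section{Long Time Analysis}

Throughout this section $w$ satisfies \eqref{hyp}, $\eps$ is small, and all times lie in $[0,T]$.

\subsection{Validity of the approximation}

The first lemma shows that the heat produced by the shocks stays small, however large $T$ is.

\begin{lem}\label{lem:energy}
With $C$ depending only on $\gamma$ and $M$,
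\[
\Big|\int_\T w_i(t)\rmd x\Big|\le C\eps^2,\qquad\|w_2(t)-\eps\sigma_2\|_1\le C\eps^2,\qquad P(\sigma^\eps(t))\le P(\sigma_0)+C\eps .
\]
\end{lem}

\begin{proof}
Up to $O(|w|^2)$, $w$ is an affine function of the conserved variables.
The means of $w$ vanish initially, so the first estimate follows. Next, Taylor's formula gives
\[
\frac{pv}{\gamma-1}+\frac{u^2}2+\frac v\gamma=\frac{e^s}{\gamma-1}+w_1^2+w_3^2+O(|w|^3),
\]
and the integral of the left side is conserved. Thus
\begin{equation}\label{heat}
\frac1{\gamma-1}\int_\T\big(e^{s(x,t)}-e^{s(x,0)}\big)\rmd x=2\eps^2\big(P(\sigma_0)-P(\sigma^\eps(t))\big)+O(\eps^3).
\end{equation}
By the entropy condition $s_t\ge0$, the integrand is nonnegative. This gives the other two estimates.
\end{proof}

\begin{lem}\label{lem:pseudo}
For every integer $n\ge0$ and every $t\ge n$, with $\tau=\eps(t-n)$,
\[
\|\sigma^\eps(t)-\Phi_\tau\sigma^\eps(n)\|_1\le C\eps(1+\tau)e^{\kappa\tau},
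\]
where $C$ depends only on $\gamma$ and $M$.
\end{lem}

\begin{proof}
At integer times $\sigma^\eps=\eps^{-1}(w_1,w_3)$.
Apply Proposition~\ref{prop:lap} to $w^0=w(j)$ with $\delta=M\eps$, as Lemma~\ref{lem:energy} allows.
We have $B_1^\pm(\eps f)=\eps B_\eps^\pm f$.
By \eqref{Lbound} and Lemma~\ref{lem:energy}, replacing $\cL[w_2(j)]$ by $\eps L$ in \eqref{lap2} costs $O(\eps^3)$.
After division by $\eps$, we find that $\sigma^\eps(j+1)$ is within $C\eps^2$ in $L^1$ of
\[
\big(B_\eps^+\sigma_1^\eps(j)-\eps L\sigma_3^\eps(j),\ B_\eps^-\sigma_3^\eps(j)+\eps L\sigma_1^\eps(j)\big).
\]
By \eqref{split}, it follows that $\|\sigma^\eps(j+1)-\Phi_\eps\sigma^\eps(j)\|_1\le C\eps^2$.
The $L^1$ stability \eqref{basic} and a telescoping sum give
\[
\|\sigma^\eps(n+k)-\Phi_{k\eps}\sigma^\eps(n)\|_1\le Ck\eps^2e^{\kappa k\eps}.
\]
Between two integer times, $\sigma^\eps$ changes by at most $C\eps$ in $L^1$, by \eqref{lap1}.
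The solution of \eqref{sys} changes by at most $C\eps e^{\kappa\tau}$, by Lemma~\ref{lem:basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:valid}]
Combine Lemma~\ref{lem:pseudo} for $n=0$ with Lemma~\ref{lem:energy}.
To see that the order is optimal, take any profile with $P(\sigma(\tau))<P(\sigma_0)$ for some $\tau$; for instance, take $\sigma_2=0$ and $\sigma_0\ne0$.
At $t=\tau/\eps$ we have $P(\sigma^\eps(t))=P(\sigma(\tau))+O(\eps)$.
Then \eqref{heat} bounds $\|w_2(t)-\eps\sigma_2\|_1$ from below by a positive multiple of $\eps^2$.
\end{proof}

\subsection{Persistence for the Euler equations}

The comparison with \eqref{sys} is now restarted after every time interval of length $O(\eps^{-1})$.
The restarted data need not be bounded by $m$, so consecutive comparison intervals are made to overlap.
This leaves Proposition~\ref{prop:amp} the time to restore the bound.

\begin{prop}\label{prop:long}
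Let $\kappa>0$ and let $m$ be admissible for $\sigma_0$.
For every $t$ there is a pair $\rho$ with zero means and $\|\rho\|_\infty\le2m$ such that
\[
\|\sigma^\eps(t)-\rho\|_1\le C\eps,\qquad P(\rho)\le P(\sigma_0)+C\eps,\qquad F_\pm(\rho)\le F_\pm(\sigma_0)+C\eps(1+\eps t).
\]
The constant $C$ depends only on $\gamma,M,m,\kappa$.
\end{prop}

\begin{proof}
Fix $\tau_0\ge1$ with $2M(4/5)^{[4\kappa\tau_0]}\le m$, and put $N=\lceil\tau_0/\eps\rceil$.
Let $\rho_j$ be $\sigma^\eps(jN)$ minus its mean, so that $\rho_0=\sigma_0$.
Then $\|\rho_j\|_\infty\le2M$. By Lemma~\ref{lem:energy},
\[
\|\rho_j-\sigma^\eps(jN)\|_1\le C\eps,\qquad P(\rho_j)\le P(\sigma_0)+C\eps .
\]
In view of \eqref{adm}, $192\kappa P(\rho_j)\le\alpha m^3$ for small $\eps$.
Set $\rho^j(t)=\Phi_{\eps(t-jN)}\rho_j$. Lemma~\ref{lem:pseudo} and \eqref{basic} give
\begin{equation}\label{close}
\|\sigma^\eps(t)-\rho^j(t)\|_1\le C\eps,\qquad jN\le t\le(j+2)N .
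\end{equation}

Let $I_0=[0,2N]$ and $I_j=[(j+1)N,(j+2)N]$ for $j\ge1$. These intervals follow one another.
By Proposition~\ref{prop:amp}, $\|\rho^j(t)\|_\infty\le2m$ on $I_j$.
For $j=0$ this uses $\|\sigma_0\|_\infty\le m$, and for $j\ge1$ it uses the choice of $\tau_0$.
By Proposition~\ref{prop:lyap}, $F_\pm(\rho^j(t))$ is nonincreasing on $I_j$.

The functionals $F_\pm$ are Lipschitz for the $L^1$ distance on bounded subsets of $L^\infty$.
So, by \eqref{close}, the values $F_\pm(\rho^j)$ and $F_\pm(\rho^{j+1})$ differ by at most $C\eps$ at the common endpoint of $I_j$ and $I_{j+1}$.
For $t\in I_j$ we obtain
\[
F_\pm(\rho^j(t))\le F_\pm(\sigma_0)+Cj\eps,\qquad j\le t/N\le\eps t .
\]
Since $P(\rho^j(t))\le P(\rho_j)$, the pair $\rho=\rho^j(t)$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
Let $\rho$ be given by Proposition~\ref{prop:long}.
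We have $|Q(\sigma^\eps(t))-Q(\rho)|\le C\eps$, so Lemma~\ref{lem:Q} with $b=C\eps(1+\eps t)$ proves \eqref{Qeuler}.

(i) By \eqref{Qeuler}, $P(\sigma^\eps(t))\ge P_*-C\Omega^{-1}\eps(1+\eps t)$.
This is at least $\frac34P_*$ for $t\le c_1\eps^{-2}$, if $c_1$ and $\eps$ are small.
It remains to note that, by \eqref{wdef},
\[
\int_\T\big(u^2+(p-1/\gamma)^2\big)\rmd x=4\eps^2P(\sigma^\eps(t))+O(\eps^3).
\]

(ii) Take $m=m_E$, and choose $d_1$ and $d$ as in Lemma~\ref{lem:coer} and \eqref{dchoice}.
For small $c_1$ and $\eps$, and $t\le c_1\eps^{-2}$, Proposition~\ref{prop:long} gives $P(\rho)\le E+d_1$ and $J(\rho)=F_-(\rho)\le J_E+d_1$.
Hence $\dist(\rho,\cG_E)<r/2$.
Since $\|\sigma^\eps(t)-\rho\|_2\le C\eps^{1/2}$, the proof is complete.
\end{proof}

\appendix

\section{Basic Estimates for the Weakly Nonlinear System}

The facts below are standard. They are included because $\sigma_2$ may have jumps and the data are only bounded.

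\begin{lem}\label{lem:basic}
For $\sigma\in L^\infty(\T)$, system \eqref{sys} has a unique entropy solution $\Phi_t\sigma$ with initial value $\sigma$. It conserves the means, and
\begin{equation}\label{basic}
\|\Phi_t\sigma\|_\infty\le e^{\kappa t}\|\sigma\|_\infty,\qquad\TV\Phi_t\sigma\le e^{\kappa t}\TV\sigma,\qquad\|\Phi_t\sigma-\Phi_t\tilde\sigma\|_1\le e^{\kappa t}\|\sigma-\tilde\sigma\|_1 .
\end{equation}
If $\|\sigma\|_\infty+\TV\sigma\le M$ and $0\le\tau\le1$, then $\|\Phi_\tau\sigma-\sigma\|_1\le C\tau$ and
\begin{equation}\label{split}
\big\|\Phi_\tau\sigma-\big(B_\tau^+\sigma_1-\tau L\sigma_3,\ B_\tau^-\sigma_3+\tau L\sigma_1\big)\big\|_1\le C\tau^2,
\end{equation}
where $C$ depends only on $\alpha$, $M$ and an upper bound for $\kappa$.
\end{lem}

\begin{proof}
For bounded data and a bounded source $f(x,t)$, the equation $u_t\pm\frac\alpha2(u^2)_x=f$ has a unique entropy solution. Two such solutions satisfy
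\[
\|(u-\tilde u)_+(t)\|_1\le\|(u-\tilde u)_+(0)\|_1+\int_0^t\|(f-\tilde f)_+\|_1\rmd t' .
\]
See \cite{Kr}; rough sources are obtained by approximation.
This contains the comparison principle.
It also shows that $\|u(t)\|_\infty$ and $\TV u(t)$ grow at most by the time integrals of $\|f\|_\infty$ and $\TV f$.
Picard iteration in $C([0,t];L^1)$ and the bounds for $L$ now give existence, uniqueness and \eqref{basic}.
The equation then gives $\|\Phi_\tau\sigma-\sigma\|_1\le C\tau$.

Consequently, freezing the source of the first equation at its initial value $f=-L\sigma_3\in BV$ changes the solution at time $\tau$ by $O(\tau^2)$ in $L^1$.
It remains to compare the solution $u$ of $u_t+\alpha uu_x=f(x)$ with $B_t^+\sigma_1+tf$.
By approximation, we may take $f$ smooth and add a viscosity $\nu u_{xx}$ to both Burgers equations. Then $z=u-tf$ solves
\[
z_t+\alpha zz_x-\nu z_{xx}=-\alpha t(zf)_x-\alpha t^2ff'+\nu tf'' .
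\]
The right side has $L^1$ norm at most $Ct+\nu t\|f''\|_1$.
Use the $L^1$ contraction for the viscous equation and let $\nu\to0$. This gives $\|u(\tau)-\tau f-B_\tau^+\sigma_1\|_1\le C\tau^2$.
The second component is treated in the same way.
\end{proof}

\end{document}
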